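\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Quadratic Lagrange spectrum: a short proof of Hall's ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lin's theorem that the quadratic Lagrange
spectrum of every real quadratic number contains a Hall's ray. The
proof uses no continued fractions. For a number of discriminant $D$ it
yields the interval $[0,10^{-7}D^{-3}]$, which contains the interval
found by Lin.
\end{abstract}

\maketitle

\section{Introduction}

Dirichlet's theorem shows that every real number $\xi$ is the limit of
a sequence of fractions $p/q$ satisfying
\begin{equation}\label{dirichlet}
|\xi-p/q|\leq q^{-2};
\end{equation}
for rational $\xi$ a constant sequence will do. The best asymptotic
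constants in this inequality, as $\xi$ varies over the irrationals, form
the Lagrange spectrum. Markoff found that the top of this spectrum is
discrete. At the other end, Hall \cite{h} found a whole interval
starting at $0$, now called Hall's ray. The book \cite{cf} gives an
account of both results.

Parkkonen and Paulin \cite{pp} introduced an analogue in which the
fractions are replaced by the orbit of a real quadratic irrational
$\alpha$. Write $\sigma$ for Galois conjugation, and put
$$\Theta_\alpha=PSL(2,\mathbb{Z})\{\alpha,\alpha^\sigma\},\qquad
d(\beta)=|\beta-\beta^\sigma|\quad(\beta\in\Theta_\alpha).$$
The quadratic Lagrange spectrum $Sp_\alpha$ consists of the numbers
$$c_\alpha(\xi)=\liminf_{\beta\in\Theta_\alpha,\ d(\beta)\to0}
\frac{2|\xi-\beta|}{d(\beta)},\qquad
\xi\in\mathbb{R}\setminus(\mathbb{Q}\cup\Theta_\alpha).$$
It is closed and bounded \cite{pp}. Its maximum, the Hurwitz constant,
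was studied by Bugeaud \cite{bu}, Pejkovi\'c \cite{pe} and Lin
\cite[Theorem 1.2]{lin}; that is a separate question, which we do not
consider here.

Parkkonen and Paulin obtained a Hall's ray for the corresponding spectra
of hyperbolic manifolds of dimension at least $3$. The case of
$Sp_\alpha$, which belongs to dimension $2$, was settled by Lin
\cite[Theorem 1.1]{lin}. We prove Lin's theorem in the following form.

\begin{theorem}\label{main}
Let $\alpha$ be a real quadratic irrational, and let $D$ be the
discriminant of its minimal polynomial over $\mathbb{Z}$. Then
$[0,10^{-7}D^{-3}]\subset Sp_\alpha$.
\end{theorem}

\begin{remark}
This interval contains Lin's. Let $b_1,\dots,b_s$ be the period of the
continued fraction of $\alpha$, and let $B=2+\max b_i$. The endpoint in
\cite[Section 3]{lin} is $\psi=72^{-2}B^{-s(6n+6)-4}$ for a certain
$n\geq3$, so $\psi<B^{-24s}$. The matrix
$\prod_{i=1}^s\left(\begin{smallmatrix}b_i&1\\1&0\end{smallmatrix}\right)$
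has determinant $\pm1$ and row sums at most $(B-1)^s$, so its
eigenvalues satisfy $|\lambda|\leq(B-1)^s$ and $|\lambda'|\leq1$. It
fixes a number $GL(2,\mathbb{Z})$-equivalent to $\alpha$, and its fixed
point equation has integer coefficients and discriminant
$(\lambda-\lambda')^2$. Hence $D\leq(\lambda-\lambda')^2\leq B^{2s}$.
Since $10^7<3^{15}\leq B^{15s}$, we get $10^{-7}D^{-3}>B^{-21s}>\psi$.
\end{remark}

\begin{remark}
We keep Lin's overall plan, which goes back to Hall: find a pair $x,y$
that realizes the desired value, then join together better and better
approximations to this pair. Lin finds the pair by alternately altering
two continued fractions, and checks the joined expansion by a three-case
estimate. Both steps depend on comparison lemmas for continued
fractions, including two results from \cite{bu}. Here the pair comes
from nested intervals chosen to miss two points at each stage. The
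joining is done at rational points, where the error tends to zero, so it
needs no explicit estimates. The only approximation theorem we quote is
\eqref{dirichlet}. In particular, we use neither Hall's theorem nor the
closedness of $Sp_\alpha$.

The individual tools are familiar. Cross-ratios were used for these
spectra in \cite{pp}, and their invariance appears as
\cite[Lemma 2.4]{lin}. The nested intervals follow the usual strategy
for Schmidt's game \cite{sch} and McMullen's variant of it \cite{mc};
see \cite{we} for a general treatment. The joining is a gliding hump
argument. It corresponds to inserting very large partial quotients,
whose effect is computed in a special case in \cite[Lemma 4.2]{lin}.
\end{remark}

Section 2 contains two Liouville-type inequalities and the notation for
cross-ratios. Theorem \ref{main} is proved in Section 3.

\section{Preliminaries}

Write $\Theta=\Theta_\alpha$. This set is countable and stable under
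$\sigma$. The modular group preserves discriminants, so each
$\beta\in\Theta$ is a root of an integer polynomial $aT^2-bT+c$ with
$b^2-4ac=D\geq5$. We choose the sign of this polynomial so that
\begin{equation}\label{root}
\beta=\frac{b+\sqrt D}{2a},\qquad\text{and then}\qquad
d(\beta)=\frac{\sqrt D}{|a|}.
\end{equation}
In particular, $d$ attains a maximum on every nonempty subset of
$\Theta$. Replacing $\alpha$ by another element of $\Theta$ changes
neither $\Theta$ nor $D$. We may therefore assume that
$$d(\alpha)=\max_{\beta\in\Theta}d(\beta)\qquad\text{and}\qquad
\alpha>\alpha^\sigma.$$

\begin{lemma}\label{liouville}
Let $\beta\in\Theta$.
\begin{enumerate}
\item[(i)] If $r=p/q$ is rational and $|r-\beta|\leq Cd(\beta)$, then
$q^{-2}\leq(C+1)\sqrt D\,|r-\beta|$.
\item[(ii)] If $\gamma\in\Theta$, $\gamma\neq\beta$ and
$d(\beta)\leq d(\gamma)$, then $d(\beta)\leq3D|\beta-\gamma|$.
\end{enumerate}
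\end{lemma}

\begin{proof}
(i) The number $aq^2(r-\beta)(r-\beta^\sigma)=ap^2-bpq+cq^2$ is a
nonzero integer, and
$|a||r-\beta^\sigma|\leq|a|(C+1)d(\beta)=(C+1)\sqrt D$.

(ii) Let $a',b',c'$ be the coefficients attached to $\gamma$. Since
$b\equiv b'\equiv D\pmod 2$, the nonzero number
$$aa'(\beta-\gamma)(\beta^\sigma-\gamma^\sigma)
=a'c+ac'-\tfrac12(bb'-D)$$
is an integer. Hence
$d(\beta)d(\gamma)\leq D|\beta-\gamma||\beta^\sigma-\gamma^\sigma|$.
We may assume that $|\beta-\gamma|\leq d(\gamma)$, as otherwise (ii) is
trivial. Then
$|\beta^\sigma-\gamma^\sigma|\leq d(\beta)+|\beta-\gamma|+d(\gamma)
\leq3d(\gamma)$, and (ii) follows.
\end{proof}

\begin{lemma}\label{finite}
Let $\xi\in\mathbb{R}$ and $C>0$. If $\beta_1,\beta_2,\dots$ are
distinct elements of $\Theta$ with $|\xi-\beta_k|\leq Cd(\beta_k)$, then
$d(\beta_k)\to0$ and $\xi$ is irrational.
\end{lemma}

\begin{proof}
The $\beta_k$ lie within $C\sqrt D$ of $\xi$. By \eqref{root}, only
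finitely many of them have a given coefficient $a$, so $d(\beta_k)\to0$.
Thus $|\xi-\beta_k|\to0$, which Lemma \ref{liouville}(i) forbids when
$\xi$ is rational.
\end{proof}

For $\beta\in\Theta$ and real $x,y\notin\{\beta,\beta^\sigma\}$, put
$$z_\beta(x)=\frac{x-\beta^\sigma}{x-\beta},\qquad
w_\beta(x,y)=\frac{z_\beta(y)}{z_\beta(x)}
=z_\beta(y)\,z_{\beta^\sigma}(x).$$
The link with the spectrum is the identity
\begin{equation}\label{link}
|z_\beta(x)-1|=\frac{d(\beta)}{|x-\beta|}.
\end{equation}
For rational $x,y$, define
$$\mu(x,y)=\sup_{\beta\in\Theta}|w_\beta(x,y)-1|.$$
The number $w_\beta(x,y)$ is a cross-ratio of $x,y,\beta,\beta^\sigma$.
Each $g\in PSL(2,\mathbb{Z})$ preserves cross-ratios, permutes $\Theta$
and commutes with $\sigma$. Therefore
\begin{equation}\label{invariance}
\mu(gx,gy)=\mu(x,y)\qquad\text{whenever }gx,gy\neq\infty.
\end{equation}

\section{Hall's ray for the quadratic Lagrange spectrum}

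We show that every large $L$ is a limit of values of $\mu$, and then
that $2/L\in Sp_\alpha$ for every such limit. The first step is to find
a real pair which has a prescribed cross-ratio with
$\alpha,\alpha^\sigma$ and stays away from the rest of $\Theta$.

\begin{lemma}\label{pair}
For every $L>0$ there are real numbers $x<\alpha^\sigma$ and $y>\alpha$
such that $w_\alpha(x,y)=1+L$ and, for all
$\beta\in\Theta\setminus\{\alpha\}$,
$$d(\beta)\leq1500D\,|y-\beta|\qquad\text{and}\qquad
d(\beta)\leq1500D\,|x-\beta^\sigma|.$$
\end{lemma}

\begin{proof}
Put $\epsilon=1/L$, $\eta=\sqrt{\epsilon+\epsilon^2}$ and
$\ell=\eta\,d(\alpha)$. For $1\leq t\leq2$ let
$$u=\epsilon+\eta t,\quad v=\epsilon+\eta/t,\qquad
Y(t)=\alpha+u\,d(\alpha),\quad X(t)=\alpha^\sigma-v\,d(\alpha).$$
From $(u-\epsilon)(v-\epsilon)=\epsilon+\epsilon^2$ we get
$uv=\epsilon(1+u+v)$. So for every $t$,
$$w_\alpha(X(t),Y(t))=(1+1/u)(1+1/v)=1+L.$$
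Moreover, $|Y'|$ and $|X'|$ lie between $\ell/4$ and $\ell$, while
$|Y-\alpha|$ and $|X-\alpha^\sigma|$ are at most $3\ell$.

Starting from $I_0=(1,2)$, we define open intervals $I_n$ of length
$5^{-n}$. Let $\beta_n$ maximize $d$ on $\Theta\cap Y(I_n)$, and let
$\gamma_n$ maximize $d$ on $\Theta\cap X(I_n)$; if a set is empty, omit
the corresponding point. Cut $I_n$ into five equal open intervals. Since
$X$ and $Y$ are injective, we can choose $I_{n+1}$ among the middle
three so that
$$\beta_n\notin Y(I_{n+1})\qquad\text{and}\qquad
\gamma_n\notin X(I_{n+1}).$$
As $\overline{I_{n+1}}\subset I_n$, these intervals have a common point
$t$. Set $x=X(t)$ and $y=Y(t)$.

Let $\beta\in\Theta\setminus\{\alpha\}$. If $n\geq1$ and
$\beta\in Y(I_n)$, then $\beta\neq\beta_{n-1}$ and
$d(\beta)\leq d(\beta_{n-1})$. Both points lie in $Y(I_{n-1})$, so Lemma
\ref{liouville}(ii) gives
\begin{equation}\label{inside}
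d(\beta)\leq15D\cdot5^{-n}\ell.
\end{equation}
This fails for large $n$, so there is a least $n\geq0$ with
$\beta\notin Y(I_{n+1})$. The point $t\in I_{n+2}$ is at distance at
least $5^{-n-2}$ from the ends of $I_{n+1}$, and $|Y'|\geq\ell/4$. Hence
\begin{equation}\label{outside}
5^{-n}\ell\leq100\,|y-\beta|.
\end{equation}
If $n\geq1$, then \eqref{inside} and \eqref{outside} give
$d(\beta)\leq1500D|y-\beta|$. If $n=0$, then Lemma \ref{liouville}(ii)
with $\gamma=\alpha$ and \eqref{outside} give
$$d(\beta)\leq3D|\alpha-\beta|\leq3D(3\ell+|y-\beta|)
\leq903D\,|y-\beta|.$$
The same argument, with $X,\gamma_n,\alpha^\sigma,\beta^\sigma$ in place
of $Y,\beta_n,\alpha,\beta$, proves the inequality for $x$.
\end{proof}

\begin{lemma}\label{rational}
For every real $L\geq2\cdot10^7D^3$ there are rationals $x_k,y_k$ with
$\mu(x_k,y_k)\to L$.
\end{lemma}

\begin{proof}
Take $x,y$ from Lemma \ref{pair}, and take fractions $x_k\to x$ and
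$y_k\to y$ as in \eqref{dirichlet}. Then $w_\alpha(x_k,y_k)-1\to L$.

Let $\beta\in\Theta\setminus\{\alpha\}$, write $y_k=p/q$, and put
$M=3750D^{3/2}$. We claim that $d(\beta)\leq M|y_k-\beta|$. This is
clear if $|y_k-\beta|>d(\beta)$. Otherwise Lemma \ref{liouville}(i)
applies with $C=1$, and
$$|y-\beta|\leq|y_k-\beta|+q^{-2}\leq(1+2\sqrt D)|y_k-\beta|
\leq\tfrac52\sqrt D\,|y_k-\beta|,$$
so the claim follows from Lemma \ref{pair}. Likewise
$d(\beta)\leq M|x_k-\beta^\sigma|$. By \eqref{link}, both
$|z_\beta(y_k)|$ and $|z_{\beta^\sigma}(x_k)|$ are at most $M+1$. Thus
$$|w_\beta(x_k,y_k)-1|\leq(M+1)^2+1<4000^2D^3<L$$
for all $k$ and all $\beta\neq\alpha$. Therefore $\mu(x_k,y_k)\to L$.
\end{proof}

It remains to place the rational pairs end to end.

\begin{lemma}\label{join}
If $x_k,y_k$ are rationals and $\mu_k=\mu(x_k,y_k)$ tends to
$L\in(0,\infty]$, then $2/L\in Sp_\alpha$, where $2/\infty=0$.
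\end{lemma}

\begin{proof}
We construct rationals $r_k$, finite sets $F_1\subset F_2\subset\cdots$
with union $\Theta$, and compact intervals
$U_1\supset U_2\supset\cdots$ with $r_k$ interior to $U_k$, such that
\begin{enumerate}
\item[(a)] $|z_\beta(r_k)-1|\leq1/k$ for $\beta\in\Theta\setminus F_k$;
\item[(b)] $U_k\cap F_k=\emptyset$, and $|w_\beta(r_k,t)-1|\leq1/k$ for
$\beta\in F_k$ and $t\in U_k$;
\item[(c)] $\mu(r_k,r_{k+1})=\mu_k$.
\end{enumerate}
Start with $r_1=0$, and suppose that $r_k$ has been chosen. By
\eqref{link} and Lemma \ref{finite}, the inequality in (a) fails for
only finitely many $\beta$. Form $F_k$ by adding these to $F_{k-1}$
(where $F_0=\emptyset$), together with the $k$th element in a fixed
enumeration of $\Theta$. Since $F_k$ is a finite set of irrationals and
$w_\beta(r_k,r_k)=1$, any small enough interval $U_k$ around $r_k$
satisfies (b). Finally, choose $g\in PSL(2,\mathbb{Z})$ with $gx_k=r_k$,
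and let $P\in PSL(2,\mathbb{Z})$ be a conjugate of $t\mapsto t+1$ that
fixes $r_k$. Then $P^ngy_k\to r_k$. We take $r_{k+1}=P^ngy_k$ with $n$
so large that this point is interior to $U_k$. Property (c) follows from
\eqref{invariance}.

Let $\xi\in\bigcap_kU_k$. By (b), $\xi\notin\Theta$. Put
$G_k=F_{k+1}\setminus F_k$. In what follows $k$ is large, and the
implied constants are absolute.

For $\beta\notin G_k$ we have $w_\beta(r_k,r_{k+1})=1+O(1/k)$, by (b) if
$\beta\in F_k$ and by (a) if $\beta\notin F_{k+1}$. Since $L>0$, the
supremum $\mu(r_k,r_{k+1})=\mu_k$ is therefore attained on $G_k$. For
$\beta\in G_k$, properties (a) and (b) give
$$z_\beta(\xi)=z_\beta(r_k)\,w_\beta(r_k,r_{k+1})\,w_\beta(r_{k+1},\xi)
=(1+O(1/k))\,w_\beta(r_k,r_{k+1}).$$
Subtracting $1$ and using \eqref{link}, we obtain
\begin{equation}\label{maximum}
\max_{\beta\in G_k}\frac{d(\beta)}{|\xi-\beta|}
=(1+O(1/k))\,\mu_k+O(1/k)\longrightarrow L.
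\end{equation}
As $d(\beta)\to0$, the element $\beta$ leaves each finite set $F_j$, so
it lies in $G_k$ with $k\to\infty$. Hence \eqref{maximum} gives
$$\limsup_{\beta\in\Theta,\ d(\beta)\to0}\frac{d(\beta)}{|\xi-\beta|}
\leq L.$$
Now choose $\beta_k\in G_k$ attaining the maximum in \eqref{maximum}.
These elements are distinct and $L>0$, so Lemma \ref{finite} shows that
$d(\beta_k)\to0$ and that $\xi$ is irrational. Thus the upper limit
equals $L$, and $2/L=c_\alpha(\xi)\in Sp_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{rational}, every real $L\geq2\cdot10^7D^3$ is a limit of
values of $\mu$. These values are therefore unbounded, so $L=\infty$ is
such a limit too. Lemma \ref{join} gives $2/L\in Sp_\alpha$ for all
these $L$, that is, $[0,10^{-7}D^{-3}]\subset Sp_\alpha$.
\end{proof}

\end{document}
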